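\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\numberwithin{equation}{subsection}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\CharM}{\overline{\mathcal{M}}}
\newcommand{\Spec}{\operatorname{Spec}}
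\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{Stable logarithmic maps to targets without charts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background on stable logarithmic maps}
Let $X^{log}=(X,\sM_X)$ be a log scheme with $X$ projective over $\C$. When $\sM_X$ is a Deligne--Faltings log structure of rank one, Chen \cite[Theorem 1.2.1]{Chen} proved that minimal stable log maps with fixed genus, class and contact orders form a proper Deligne--Mumford stack $\sK_\Gamma(X^{log})$, which is representable and finite over the stack $\sK_{g,n}(X,\beta)$ of usual stable maps. Abramovich and Chen \cite{AC} and Gross and Siebert \cite{GS} treated higher rank, under global generation hypotheses. These hypotheses were removed by Wise \cite{Wise1,Wise2} and by Abramovich, Chen, Marcus and Wise \cite{ACMW}. The theorem is therefore known for all fine and saturated (fs) targets.

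All of this work assumes that $\sM_X$ is coherent, that is, has local charts by finitely generated monoids. Many natural log structures are not coherent. The basic example is the \emph{divisorial} log structure of a normal variety $X$ and a reduced divisor $D$, which consists of the functions invertible off $D$. It has no chart at the origin when $D=\{t=0\}$ in $\{xy=ts\}$, and this is the simplest singularity of the toric degenerations of \cite{GSmirror}. Even the log resolutions proposed in \cite{CGR} retain incoherent points, of the form $\{xy=0\}\subset\frac1r(1,-1,a,-a)$. We are not aware of an earlier treatment of stable log maps to such log schemes.

\subsection{The approach and main results}
We drop the coherence hypothesis. Let $X$ be projective over a noetherian scheme $B$, and write $\sK=\sK_{g,n}(X,\beta)$. Since $X^{log}$ is itself a moduli space of constant maps, we must allow incoherent log structures on the base of a family too. Our families are thus parametrized by arbitrary saturated log schemes. Contact orders are never fixed.

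\begin{thm}\label{thm:A}
Let $\sM_X$ be any log structure on $X$.
\begin{enumerate}
\item Stable log maps of type $(g,n,\beta)$ over saturated log schemes are represented by a stack $\sK(X^{log})$ over schemes, equipped with a saturated log structure. Its objects are the minimal stable log maps, and the forgetful map $\sK(X^{log})\to\sK$ is faithful.
\item Let $A$ be a normal domain with fraction field $K$, and let $\Spec A\to\sK$ be a morphism. Every lift $\Spec K\to\sK(X^{log})$ extends uniquely to a lift over $\Spec A$. In particular, the forgetful map satisfies the valuative criterion of properness.
\end{enumerate}
\end{thm}

For finiteness statements we need a finiteness condition on $\sM_X$.

\begin{defn}
A log structure $\sM$ on a noetherian scheme is \emph{constructible} if it is integral, and its characteristic $\CharM$ has finitely generated stalks and is locally constant along some finite stratification. Put $\sigma_x=\Hom(\CharM_x,\R_{\geq0})$. We call $\sM$ \emph{$\Q$-coherent} if it is constructible and saturated, and each generization map $\CharM_x\to\CharM_y$ identifies $\sigma_y$ with a face of $\sigma_x$.
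\end{defn}

The divisorial log structure of \emph{every} normal pair $(X,D)$ is constructible. It is $\Q$-coherent when the components of $D$ are normal and $\Q$-Cartier, as in the quotient singularity above; see Example \ref{eg:pairs}. Every fs log structure is $\Q$-coherent. Our main results are the next two theorems.

\begin{thm}\label{thm:B}
If $\sM_X$ is constructible, then on affine schemes $\sK(X^{log})$ is a filtered colimit
\[\sK(X^{log})=\varinjlim\sK_\lambda\]
of algebraic stacks which are proper over $B$, and representable and finite over $\sK$. The transition maps are finite and universally injective. If $B$ is a $\Q$-scheme, the $\sK_\lambda$ are Deligne--Mumford.
\end{thm}

\begin{thm}\label{thm:C}
If $\sM_X$ is $\Q$-coherent, then a single $\sK_\lambda$ suffices: there is a $\lambda$ such that $\sK_\lambda(T)\to\sK(X^{log})(T)$ is an equivalence for every absolutely weakly normal scheme $T$. If moreover $\sK(X^{log})$ is algebraic, then it is itself proper, and representable and finite over $\sK$.
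\end{thm}

Geometric points are absolutely weakly normal, and in characteristic zero the condition just means seminormal \cite[Tag 0EUK]{Stacks}. So over $\C$ we obtain a proper Deligne--Mumford stack, finite over $\sK$, which is a moduli space in the sense in which the Chow variety is one \cite[I.3]{Kollar}.

For an fs target, $\sK(X^{log})$ is the usual stack (Remark \ref{rem:fs}). It is algebraic by \cite{Chen,GS,Wise1}, and $\sK_\Gamma(X^{log})$ is open and closed in it. Thus Theorem \ref{thm:C} contains the properness and finiteness theorems recalled above.

One would like Chen's theorem to hold word for word for all constructible targets. It does not, and both qualifications above are forced.

\begin{thm}\label{thm:D}
Let $B=\Spec\C$.
\begin{enumerate}
\item There is a projective threefold pair, whose only incoherent points are of the form $\{t=0\}\subset\{xy=ts\}$, for which a single unmarked line underlies infinitely many minimal stable log maps. Here $\sK(X^{log})$ is not algebraic.
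\item There is a $\Q$-coherent target for which $\sK(X^{log})$ is not algebraic.
\end{enumerate}
\end{thm}

We do not claim that $\Q$-coherence is necessary for a given target to have bounded moduli, and we do not construct an obstruction theory.

The main new idea is to work on the source curve alone. We show that the log structure of a log curve commutes with direct image along an integrally closed extension of the base ring (Proposition \ref{prop:direct}). Hence every log map descends to the integral closure, whatever its target may be.

Several ingredients come from elsewhere. Direct images of log structures are due to K.~Kato \cite{KKato}, and they are used over valuation rings to test properness in \cite{MW}. Lemma \ref{lem:units} is a relative form of Rosenlicht's lemma on units \cite{Ros}; see \cite{GA} for another. Our minimal monoid combines the relations of \cite{Chen,GS} with the left adjoint to pull-back of \cite{Wise1}. For boundedness we follow the stratum by stratum plan of \cite{Chen,GS}, with the types and the balancing condition of \cite{GS}. The use of star subdivisions to handle monodromy goes back to \cite{ACMW}. In our setting cones may be glued by maps that do not preserve their lattices, and this calls for a different estimate.

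\subsection{Outline of the paper}
Section \ref{sec:min} constructs minimal log maps. Section \ref{sec:descent} proves the descent theorem and completes the proof of Theorem \ref{thm:A}. Theorems \ref{thm:B}, \ref{thm:C} and \ref{thm:D} are proved in Sections \ref{sec:ind}, \ref{sec:bound} and \ref{sec:ex}. Two appendices collect the facts we need about constructible log structures and log curves.

\subsection{Conventions}
Sheaves and neighborhoods are \'etale, and stalks are taken at geometric points. We write a log structure $\alpha:\sM\to\sO$ multiplicatively and $\CharM=\sM/\sO^*$ additively. Saturated monoids are integral by definition. A map of monoids to a sharp monoid is \emph{local} if only $0$ maps to $0$.

The class $\beta$ fixes the degree with respect to a polarization. Then $\sK$ is proper over $B$ with finite diagonal, and is Deligne--Mumford in characteristic zero \cite{AO}. We use the limit and constructibility theorems of \cite[\S\S8--9]{EGA} freely.

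\section{Minimal logarithmic maps to an arbitrary target}\label{sec:min}

\subsection{Basic definitions}
Fix a marked prestable curve $\pi:C\to S$ and any log structure $\sM$ on $C$. The case of interest is $\sM=f^*\sM_X$ for a stable map $f$. Log curves over a saturated base, and their \emph{standard neighborhoods} $U\supset U_1,U_2$, are described in Appendix \ref{app:curves}.

\begin{defn}
An \emph{enhancement} $\xi=(\sM_T,\varphi)$ over an $S$-scheme $T$ consists of a saturated log structure $\sM_T$, a morphism $\sM_T^{C_T/T}\to\sM_T$, and a morphism of log structures $\varphi:\sM|_{C_T}\to\sM_{C_T}$. An \emph{arrow} $\xi\to\xi'$ is a morphism $\sM_T\to\sM'_T$ under $\sM_T^{C_T/T}$ which carries $\varphi$ to $\varphi'$. A \emph{stable log map} is a stable map $f$ with an enhancement for $\sM=f^*\sM_X$.
\end{defn}

Let $m\in\CharM_x$, where $x$ is a marking or a node with local coordinate $z$. We can write $\bar\varphi(m)=a+d\bar z$ uniquely, with $a$ coming from the base and $d\in\Z$. We call $d=d(m)$ the \emph{slope} of $m$. Arrows of enhancements preserve slopes.

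\subsection{The minimal monoid}
Let $\xi$ be an enhancement over $S$, and let $\pi^\circ:C^\circ\to S$ be the smooth unmarked locus. Pull-back of sheaves of sets along $\pi^\circ$ has a left adjoint which commutes with base change \cite[Theorem 4.5 and Corollary 4.5.1]{Wise1}. It sends an \'etale $U\to C^\circ$ to the space $\pi_0(U/S)$ of connected components of the fibers. This space is \'etale over $S$, and is finitely presented if $U$ is \cite[\S2]{Rom}. Using generators and relations, we get a left adjoint $\pi^\circ_!$ on sheaves of monoids. It commutes with base change and preserves finite presentations.

\begin{constr}\label{cons:Q}
Put
\[\sR=\CharM_S^{C/S}\oplus\pi^\circ_!(\CharM|_{C^\circ}).\]
A germ $m$ of $\CharM$ at a point of $C^\circ_s$ has a class $[m]\in\sR_s$. These classes and the smoothing parameters $\bar\delta$ of the nodes generate $\sR_s$. A germ $m$ at a node has two classes $[m]_1,[m]_2$, obtained by generizing to the branches with coordinates $z$ and $w$. A germ at a marking has one such class $[m]_1$. Let $\sI_s\subset\sR_s^{gp}$ be generated by the elements
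\begin{equation}\label{eq:rel}
[m]_2-[m]_1-d(m)\,\bar\delta,
\end{equation}
for all nodes $x\in C_s$ and all $m\in\CharM_x$.

The $\sI_s$ are the stalks of a subsheaf $\sI$. Indeed, take a standard neighborhood $U$ of $x$ on which $m$ is defined and $\bar\varphi(m)=a+d\bar z$. Since $U_1$ and $U_2$ have connected fibers, (\ref{eq:rel}) defines a section of $\sR^{gp}$ near $s$. Where the node persists, its germ is again of the form (\ref{eq:rel}). Where the node is smoothed, $[m]_1=[m]_2$ and $\bar\delta=0$, so its germ is zero.

Let $\sQ$ be the saturation of the image of $\sR$ in $(\sR^{gp}/\sI)/\text{torsion}$. It depends only on the slopes of $\xi$, and commutes with base change. By adjunction $\xi$ gives a map $\sR\to\CharM_S$, which kills $\sI$. Since $\CharM_S$ is sharp and saturated, we get a map $\sQ\to\CharM_S$.
\end{constr}

\begin{defn}
The enhancement $\xi$ is \emph{minimal} if $\sQ\to\CharM_S$ is an isomorphism.
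\end{defn}

\subsection{The universal property}

\begin{prop}\label{prop:min}
\begin{enumerate}
\item Every enhancement $\xi$ receives an arrow from a minimal one $\xi^{min}$, whose formation commutes with base change.
\item An arrow $\xi\to\xi'$ induces an isomorphism $\xi^{min}\cong(\xi')^{min}$.
\item There is at most one arrow from a given minimal enhancement to a given enhancement.
\end{enumerate}
\end{prop}
\begin{proof}
The map $\sQ\to\CharM_S$ is local. Indeed, if $q\in\sQ_s$ maps to $0$, write a positive multiple of $q$ as a sum of elements $\bar\delta$ and $[m]$. Each summand maps to $0$. Morphisms of log structures are local on characteristics, so no $\bar\delta$ occurs and each $m$ is $0$. Hence $q=0$.

Thus $\sM_S^{min}=\sQ\times_{\CharM_S}\sM_S$ is a saturated log structure under $\sM_S^{C/S}$, with characteristic $\sQ$. Lift $\bar\varphi$ to $\CharM\to\CharM_C^{min}$ by sending $m$ to $[m]$ on $C^\circ$, and to $[m]_1+d(m)\bar z$ at markings and nodes. By (\ref{eq:rel}) the latter element lies in the monoid, and the formulas agree on standard neighborhoods. By (\ref{eq:cart}) this lifts $\varphi$. The resulting enhancement $\xi^{min}$ has the slopes of $\xi$, so it is minimal. This proves (1). In (2) the two enhancements have the same $\sQ$, and we apply (\ref{eq:cart}) again.

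If $\xi$ is minimal, then $\sM_S^{gp}$ is generated by $\sM_S^{C/S}$ and the elements $\epsilon^*\varphi(m)$, where $\epsilon$ is a local section of $C^\circ$. The value of an arrow on these elements is prescribed, whence (3).
\end{proof}

Let $F(T)$ be the set of isomorphism classes of minimal enhancements over $T$. By (3), $F$ is a sheaf on $S$-schemes. Let $\sK(X^{log})$ be the stack of stable maps with a minimal enhancement, with its tautological log structure. Its base change along $S\to\sK$ is the sheaf $F$ for $\sM=f^*\sM_X$. By the proposition, a stable log map over $(T,\sM_T)$ is the same as a minimal one over $T$ together with a morphism from its base log structure to $\sM_T$. This proves Theorem \ref{thm:A}(1).

\begin{rem}\label{rem:fs}
If $\sM$ is fs, then so is the base log structure of any minimal enhancement $\xi$. To see this, note that $\sQ_s$ is fs. Near $s$, a lift of $\sQ_s$ to $\sM_S$ defines an fs log structure $\sN$ under $\sM_S^{C/S}$, with a map $\sN\to\sM_S$ which is bijective at $s$. Since $\sM$ has charts, the sheaf of lifts of $\varphi$ to $\sN_C$ has one-point stalks along $C_s$. By proper base change, $\varphi$ lifts over a neighborhood of $s$. Proposition \ref{prop:min} then gives a section $\sM_S\to\sN$. The resulting endomorphism of $\sN$ is the identity at $s$, hence near $s$. So $\sM_S\cong\sN$ near $s$. By the universal property, our stack is therefore the usual one for fs targets.
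\end{rem}

\subsection{Compatibility with limits}

\begin{prop}\label{prop:limit}
Let $S$ be affine and $\sM$ constructible. Then minimal enhancements over affine schemes have constructible base log structures, and $F(\varprojlim T_i)=\varinjlim F(T_i)$ for every cofiltered system of affine $S$-schemes.
\end{prop}
\begin{proof}
The sheaf $\sR$ is finitely presented. Let $m_j\in\CharM(W_j)$ be finitely many generators, with $W_j$ affine and \'etale over the curve. Since (\ref{eq:rel}) is additive in $m$, it is enough to impose it for $m_j$ at the nodes of $W_j$. These nodes form a quasi-compact set, so finitely many of the sections found in Construction \ref{cons:Q} generate $\sI$. Hence $\sR\to\sR^{gp}/\sI$ is pulled back from a map of constructible sheaves on a noetherian scheme. Passing to the torsion-free quotient, the image and the saturation preserves constructibility there. So $\sQ$ is constructible.

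By Lemma \ref{lem:limit}, a minimal enhancement over the limit comes from an enhancement over some $T_i$, which we may replace by its minimal model. Isomorphisms descend by the same lemma.
\end{proof}

\section{The descent theorem and the valuative criterion}\label{sec:descent}

\subsection{Statement of the descent theorem}
Consider morphisms of affine schemes $p,q:T'\to T$ and $\psi:T\to S$ with $\psi p=\psi q$. We call this diagram \emph{tight} if $\sO(S)$ maps isomorphically onto
\[\{a\in\sO(T)\ :\ p^*a=q^*a,\text{ and $a$ is integral over }\sO(S)\}.\]
Integral closure commutes with smooth base change \cite[Tag 03GG]{Stacks}. So tightness is preserved by smooth base change and by strict localization of $S$.

\begin{thm}\label{thm:descent}
For any log structure $\sM$ on $C$ and any tight diagram, the sequence $F(S)\to F(T)\rightrightarrows F(T')$ is an equalizer.
\end{thm}

Theorem \ref{thm:A}(2) is the case $S=\Spec A$, $T=T'=\Spec K$, $p=q=\mathrm{id}$. The proof takes up the rest of this section.

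\subsection{Units on a standard neighborhood}
Let $T\to S$ be a morphism of affine schemes, and let $U$ be standard over $S$. Write $\widetilde T$ for the spectrum of the integral closure of $\sO(S)$ in $\sO(T)$. We begin with two remarks.

First, the functions on $U_T$ which are integral over $\sO_U$ are exactly the functions on $U_{\widetilde T}$. For smooth $U$ this is smooth base change. In the nodal case, \'etale base change reduces us to the curve $zw=\delta$. If $\sum_{i\geq0}a_iz^i+\sum_{i>0}b_iw^i$ is integral, then inverting $z$ shows that the $a_i$ are integral, and inverting $w$ does the same for the $b_i$.

Second, let $u_1$ be a unit on $U_1$, where $U$ is marked or nodal. On each marked or nodal fiber, let $\ord u_1$ be its order at $z=0$ on the branch with coordinate $z$. This is a locally constant function on $S$, respectively on $\{\delta=0\}$. Indeed, $z^Nu_1$ and $z^Nu_1^{-1}$ are regular on that branch for large $N$, and their orders are upper semicontinuous with sum $2N$.

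\begin{lem}\label{lem:units}
Let $u$ be a unit on $U_T$. Assume one of the following:
\begin{enumerate}
\item $U$ is smooth over $S$, and $\epsilon_1^*u=1$;
\item $U$ is nodal, and $u|_{(U_1)_T}$ is the pull-back of a unit $u_1$ on $U_1$ with $\ord u_1=0$.
\end{enumerate}
Then $u$ is a unit on $U_{\widetilde T}$.
\end{lem}
\begin{proof}
The hypotheses also hold for $u^{-1}$, so it suffices to show that $u$ is integral over $\sO_U$. By approximation we may assume that $S$ and $T$ are of finite type over $\Z$. Integrality can then be tested on discrete valuation rings. So let $V$ be one, with fraction field $K$, and take points $y\in U(V)$ and $\Spec K\to T$ which agree over $S$. We must show that $u(y)\in V$.

In case (1), $U_V$ is regular with integral special fiber. The divisor of $u$ is a multiple of this fiber, and evaluation along $\epsilon_1$ shows that it is zero.

In case (2) there are three possibilities. If $\delta\in V^*$, then $U_V=(U_1)_V$ and there is nothing to prove.

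Suppose that $\delta$ has finite valuation $e>0$. Then $U_V$ is normal. Let $E$ be the component of its special fiber on which $z$ vanishes. We have $\operatorname{div}z=eE$ and $\operatorname{div}u=kE$ for some $k$. Hence $u^ez^{-k}$ is a unit. Restricting to the other component gives $k=e\ord u_1=0$.

Suppose finally that $\delta=0$ in $V$. Then $U_V$ is the union of the smooth curves $\{w=0\}$ and $\{z=0\}$. On the first, $u$ is a unit in codimension one, hence a unit. In particular its value along the node lies in $V^*$. The argument of case (1) shows that $u$ is a unit on the second curve as well. The point $y$ lies on one of the two.
\end{proof}

\subsection{A normal form for sections}

\begin{lem}\label{lem:normal}
Let $S$ be strictly henselian, and let $U$ be a standard neighborhood of a point of the closed fiber. Let $T$ be an affine saturated log scheme over $(S,\sM_S^{C/S})$. Every section $m$ of $\sM_{C_T}^{gp}$ over $U_T$ has a unique expression
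\[m=a\,z^d\,u,\]
where $a\in\Gamma(T,\sM_T^{gp})$, the function $d:T\to\Z$ is locally constant, and $u$ is a unit on $U_{\widetilde T}$ with $\epsilon_1^*u=1$. For ordinary $U$ we require $d=0$.
\end{lem}
\begin{proof}
Idempotents are integral, so $T$ and $\widetilde T$ have the same locally constant functions. In the nodal case $\widetilde T$ is integral over a henselian local scheme and $\delta$ vanishes at its closed point. So locally constant functions on $\{\delta=0\}\subset\widetilde T$ extend uniquely to $\widetilde T$.

On $(U_1)_T$ the log structure is pulled back from $T$, and the fibers are connected. Hence $u_1=m/\epsilon_1^*m$ has trivial characteristic there, and is a unit. By Lemma \ref{lem:units}(1) it is a unit on $(U_1)_{\widetilde T}$. This settles existence for ordinary $U$.

Otherwise let $d$ be the locally constant function on $\widetilde T$ determined by $\ord u_1$. Put $a=\epsilon_1^*(mz^{-d})$ and $u=m/(az^d)$. On each geometric fiber of $U_T$, the class of $u$ in $\CharM^{gp}_{C_T}$ vanishes on $U_1$ and has slope zero at the marking or node. So it vanishes on the whole fiber, and $u$ is a unit on $U_T$. Lemma \ref{lem:units}, applied over the base $\widetilde T$, shows that $u$ is a unit on $U_{\widetilde T}$.

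For uniqueness, suppose $az^du=1$. Then $z^du=(\epsilon_1^*z)^d$ on $(U_1)_T$, hence on $(U_1)_{\widetilde T}$. Taking orders gives $d=0$. Restricting to $\epsilon_1$ gives $a=1$, and then $u=1$.
\end{proof}

\subsection{Direct images of log curves}
Take a tight diagram. Suppose that $T$ and $T'$ are saturated log schemes over $(S,\sM_S^{C/S})$, and that $p,q$ are morphisms of such. Define
\[\sM_S=\{a\in\psi_*\sM_T\ :\ p^*a=q^*a,\ \alpha(a)\in\sO_S\}.\]
This is an integral log structure under $\sM_S^{C/S}$. It is saturated: if $a\in\sM_S^{gp}$ has a positive power in $\sM_S$, then $a\in\psi_*\sM_T$, and $\alpha(a)$ is integral over $\sO_S$ and equalized by $p$ and $q$. Let $\sM_C$ be the log structure of the resulting log curve over $(S,\sM_S)$. We keep the letters $\psi,p,q$ for the maps of curves.

\begin{prop}\label{prop:direct}
The map $\sM_C\to\psi_*\sM_{C_T}$ is injective, and its image is
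\[\{m\in\psi_*\sM_{C_T}\ :\ p^*m=q^*m,\ \alpha(m)\in\sO_C\}.\]
\end{prop}
\begin{proof}
We check this on the stalk at $x\in C$. We may assume that $S$ is strictly henselian with $x$ in the closed fiber, and compute the stalk using standard neighborhoods $U$. On a small $U$, a germ of $\sM_C^{gp}$ has the form $az^du$ with $a\in\Gamma(S,\sM_S^{gp})$, $d\in\Z$, and $u$ a unit on $U$ with $\epsilon_1^*u=1$. Injectivity follows from the uniqueness in Lemma \ref{lem:normal}.

Now let $m$ be a section of the displayed sheaf over $U$, and write $m=az^du$ as in that lemma. By uniqueness over $T'$, each of $a,d,u$ is equalized by $p$ and $q$. The level sets of $d$ therefore give idempotents of the local ring $\sO(S)$, so $d$ is constant. The sequence
\[0\to\sO(S)\to\sO(\widetilde T)\xrightarrow{p^*-q^*}\sO(T')\]
is exact and $U$ is flat over $S$. Hence $u$ and $u^{-1}$ are functions on $U$.

If $d\geq0$, then $a$ differs from $\epsilon_1^*m$ by a unit of $S$. Since $\epsilon_1^*m\in\sM_S$, we get $a\in\sM_S$ and $m\in\sM_C$. If $d<0$, then $x$ is a node and $m=(a\delta^d)w^{-d}u$. Now $a\delta^d$ differs from $\epsilon_2^*m\in\sM_S$ by a unit of $S$, and again $m\in\sM_C$.
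\end{proof}

\subsection{Proof of Theorem \ref{thm:descent}}
Let $\xi=(\sM_T,\varphi)$ be minimal, with $p^*\xi\cong q^*\xi$. This isomorphism is unique. It puts a log structure on $T'$ for which $p$ and $q$ are strict and $p^*\varphi=q^*\varphi$. Form $\sM_S$ as above. By Proposition \ref{prop:direct}, the adjoint $\sM\to\psi_*\sM_{C_T}$ of $\varphi$ factors uniquely through $\sM_C$. We obtain an enhancement $\zeta$ over $S$ with an arrow $\psi^*\zeta\to\xi$. Hence $\psi^*\zeta^{min}\cong\xi$ by Proposition \ref{prop:min}.

Let $\zeta'=(\sM'_S,\varphi')$ be another minimal enhancement with $\psi^*\zeta'\cong\xi$. The isomorphism $p^*\xi\cong q^*\xi$ that it induces must be the one above. So $\sM_S'\to\psi_*\sM_T$ factors through $\sM_S$. By the injectivity in Proposition \ref{prop:direct}, this factorization is an arrow $\zeta'\to\zeta$. Therefore $\zeta'\cong\zeta^{min}$. \qed

\section{The stack of minimal log maps as a colimit of proper stacks}\label{sec:ind}
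In this section the log structure of the target is constructible.

\subsection{The locus where two log maps agree}

\begin{lem}\label{lem:closed}
Let $T$ be a noetherian scheme and $\xi,\xi'\in F(T)$. Then the set $Z$ of points $t\in T$ with $\xi_t=\xi'_t$ is closed.
\end{lem}
\begin{proof}
For a field extension $k\subset k'$, the diagram given by $k\to k'\rightrightarrows k'\otimes_kk'$ is tight. So equality can be tested at any geometric point over $t$. Theorem \ref{thm:descent} for valuation rings shows that $Z$ is stable under specialization. It remains to see that $Z$ is constructible.

By noetherian induction we may assume that $T$ is integral, and replace it by a nonempty \'etale $T$-scheme. By Proposition \ref{prop:limit} we may then assume that the two base log structures are $Q\oplus\sO_T^*$ and $Q'\oplus\sO_T^*$, where $Q,Q'$ are sharp fs monoids whose nonzero elements map to $0$. There are finitely many isomorphisms $Q\to Q'$. So the isomorphisms between these log structures form a $T$-scheme $J$ of finite type.

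A point of $J$ is an arrow of enhancements if and only if finitely many pairs of sections of a log structure agree on its fiber. There is one pair for each generator of $\sM_T^{C_T/T}$ or of $\sM$, defined on a $J$-scheme $W$ of finite type with geometrically reduced fibers. Such a pair agrees modulo units on an open set $W'\subset W$, where its ratio is a unit $r$. It fails to agree exactly over the image of $(W\setminus W')\cup\{r\neq1\}$. By Chevalley's theorem the arrows form a constructible subset of $J$, and its image $Z$ is constructible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
View $\sK(X^{log})$ as a sheaf $F$ on schemes over $\sK$, and put $F(Y)=\Hom_\sK(Y,F)$ for a stack $Y$ over $\sK$. Choose a smooth cover $S_0\to\sK$ with $S_0$ affine. Then $S_0\times_\sK S_0$ is affine. Computing $F$ on this presentation shows that Theorem \ref{thm:descent} and Proposition \ref{prop:limit} hold for stacks affine over $\sK$.

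Let $\Lambda$ be the category of pairs $(Y,\xi)$ with $Y\to\sK$ representable and finite, and $\xi\in F(Y)$. It has finite disjoint unions.

\smallskip
\textbf{Step 1: Every family comes from $\Lambda$.}
Let $T$ be an affine scheme over $\sK$. Then $T\to\sK$ is affine. Let $\widetilde T$ be the relative spectrum of the integral closure of $\sO_\sK$ in $\sO_T$. This algebra is the filtered union of its coherent subalgebras by \cite[15.4]{LMB}, so $\widetilde T=\varprojlim Y_i$ with $Y_i$ finite over $\sK$. We obtain
\[F(T)=F(\widetilde T)=\varinjlim F(Y_i).\]

\smallskip
\textbf{Step 2: Equal families become equal in $\Lambda$.}
Let $(Y,\xi)\in\Lambda$, let $T$ be affine over $\sK$, and let $p,q:T\to Y$ be $\sK$-morphisms with $p^*\xi=q^*\xi$. The equalizer of $p^*$ and $q^*$ is a coherent $\sO_\sK$-subalgebra of $\sO_Y$. Call its spectrum $Y'$. The diagram $T\rightrightarrows Y\to Y'$ is tight, so $\xi$ descends to $Y'$. Thus $Y\to Y'$ is a surjective arrow of $\Lambda$ which equalizes $p$ and $q$.

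These two steps show that $\Lambda$ is filtered, and that $F(T)=\varinjlim_\Lambda Y(T)$ for affine $T$.

\smallskip
\textbf{Step 3: Injectivity.}
Given $(Y,\xi)$, let $Z\subset Y\times_\sK Y$ be the reduced closed substack provided by Lemma \ref{lem:closed}. Apply Step 2 to the two projections from $Z$. Since $Y\to Y'$ is surjective, $Y'\to F$ is injective on the fiber over each geometric point of $\sK$. So the objects of $\Lambda$ with this property are cofinal. We take them as the $\sK_\lambda$. Maps between them are finite and universally injective. Being representable and finite over $\sK$, they are proper, and they are Deligne--Mumford when $\sK$ is. \qed

\section{The boundedness theorem for $\Q$-coherent targets}\label{sec:bound}

\subsection{Statement of the boundedness theorem}

\begin{thm}\label{thm:bound}
Let $S$ be noetherian and $\sM$ a $\Q$-coherent log structure on $C$. There is an affine scheme $T$ of finite type over $S$ with a map $T\to F$ which is surjective on geometric points.
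\end{thm}

We first introduce piecewise linear coordinates on cones. We use them to bound the slopes, and then parametrize the enhancements with given slopes.

\subsection{Coordinates on a cone}
All cones are real, polyhedral and strongly convex. A nonzero cone is \emph{indecomposable} if it is not a direct sum of two nonzero cones. Every cone is a direct sum of indecomposable faces, and each indecomposable face lies in one of the summands.

An automorphism of an indecomposable cone $\tau$ which preserves each extremal ray is a scalar, since its eigenspaces decompose $\tau$. So the automorphisms of determinant $\pm1$ form a finite group. Averaging gives an interior ray preserved by all automorphisms. Choose one such ray for each isomorphism class. Every indecomposable cone then has a \emph{central ray}, and all linear isomorphisms respect these rays.

Let $\sigma$ be a cone. Choose a generator $e_\tau$ of the central ray of each indecomposable face $\tau\subset\sigma$.

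\begin{lem}\label{lem:cone}
There are continuous piecewise linear functions $c_\tau:\sigma\to\R_{\geq0}$ with $h=\sum_\tau c_\tau(h)e_\tau$ for all $h\in\sigma$, and with the following properties.
\begin{enumerate}
\item The vectors $c_\tau(h)e_\tau$ are compatible with isomorphisms of cones and with passage to faces. If $h$ lies in a face not containing $\tau$, then $c_\tau(h)=0$.
\item For each $\tau$, some linear combination $\Phi_\tau=c_\tau+\sum_{\dim\tau'>\dim\tau}K_{\tau'}c_{\tau'}$ is concave.
\end{enumerate}
\end{lem}
\begin{proof}
List the indecomposable faces $\tau_1,\dots,\tau_r$ in order of non-increasing dimension. The set $\Pi(h)=\{t\in\R_{\geq0}^r:\sum t_ie_{\tau_i}=h\}$ is a polytope. It is nonempty because the extremal rays are on the list. Let $(c_{\tau_i}(h))_i$ be its lexicographically greatest point.

For $k\geq1$ put $h_k=h-\sum_{\dim\tau>k}c_\tau(h)e_\tau$, and let $\kappa$ be the smallest face containing $h_k$. Then $\kappa$ has no indecomposable face of dimension greater than $k$. Otherwise we could increase the coefficient of that face slightly and express the remainder by extremal rays. So each $k$-dimensional indecomposable face $\tau\subset\kappa$ is a direct summand of $\kappa$, and the coefficients of these faces can be maximized independently. Thus for $\dim\tau=k$ we have
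\[c_\tau(h)=\max\{t\geq0:h_k-te_\tau\in\kappa\},\]
which is $0$ if $\tau\not\subset\kappa$. This recursion is independent of the ordering, and it proves (1).

For (2), order the faces so that $\tau=\tau_j$ comes first among those of its dimension. The edges of all the polytopes $\Pi(h)$ are parallel to finitely many vectors, namely the minimal linear relations among the $e_{\tau_i}$. So there is an $\eta>0$, independent of $h$, such that $\sum_{i\leq j}\eta^it_i$ does not increase along any lexicographically decreasing edge. Then
\[\sum_{i\leq j}\eta^ic_{\tau_i}(h)=\max_{t\in\Pi(h)}\sum_{i\leq j}\eta^it_i .\]
By linear programming duality, the right side is a minimum of finitely many linear functions of $h$. This gives (2). By induction it also shows that the $c_\tau$ are continuous and piecewise linear.
\end{proof}

\subsection{Finiteness of the types}\label{ss:types}
Let $S$ be a geometric point, and let $C_v$ be the components of the normalization of $C$. On each $C_v$ choose a finite set of closed points $b$, containing those over nodes and markings, outside which $\CharM$ is locally constant. Let $P_v$ be the generic stalk, and $G_v$ the monodromy group acting on it. This group is finite, since $P_v$ is sharp and finitely generated. Let $P_b$ be the stalk at $b$, and choose a generization map $\chi_b:P_b\to P_v$. By $\Q$-coherence its dual $\iota_b:\sigma_v\to\sigma_b$ is an isomorphism onto a face. If $b$ and $b'$ are the branches of a node, then $P_b=P_{b'}$.

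An enhancement has slopes $u_b\in\Hom(P_b,\Z)$, computed with the coordinate of $C_v$ at $b$. We put $u_b=0$ at smooth unmarked points. Following \cite{GS}, we call $(u_b)$ the \emph{type}. It satisfies three conditions.

\begin{enumerate}
\item[(T1)] If $m\in P_b$ and $\chi_b(m)=0$, then $u_b(m)=\ord_b\alpha(\tilde m)$ for any lift $\tilde m$ to $\sM$.
\item[(T2)] If $m\in\Gamma(C_v,\CharM^{gp})$ and $L_m$ is the line bundle of its lifts to $\sM^{gp}|_{C_v}$, then $\sum_{b\in C_v}u_b(m)=-\deg L_m$.
\item[(T3)] We have $u_b\in\sigma_b$ if $b$ is not over a node. There are $G_v$-invariant interior points $h_v\in\sigma_v$ such that, for each node with branches $b\in C_v$ and $b'\in C_{v'}$,
\[u_{b'}=-u_b,\qquad\iota_{b'}h_{v'}=\iota_bh_v+\ell_bu_b\quad\text{for some }\ell_b=\ell_{b'}>0.\]
\end{enumerate}
Indeed, (T1) holds because $\varphi$ commutes with $\alpha$. Condition (T2) holds because $\varphi$ identifies $L_m$ with $\sO_{C_v}(-\sum u_b(m)b)$. For (T3), pass to the minimal enhancement and compose $\bar\varphi$ with a local map $\sQ\to\N$.

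\begin{prop}\label{prop:types}
Only finitely many collections $(u_b)$ satisfy \textup{(T1)--(T3)}.
\end{prop}
\begin{proof}
Fix one solution $(u_b^0)$, and let $(u_b)$ vary. We write $O(1)$ for quantities bounded independently of $(u_b,h_v,\ell_b)$.

Since $\iota_b\sigma_v$ is a face, (T1) gives $u_b=u_b^0+\iota_b\omega_b$ with $\omega_b\in\Hom(P_v,\R)$. Each $\chi_b^{gp}$ has finite cokernel. So every invariant element of $P_v^{gp}$ has a multiple which extends to a section over $C_v$. By (T2), $\sum_b\omega_b$ kills the invariants, that is,
\begin{equation}\label{eq:bal}
\sum_{\gamma\in G_v}\ \sum_{b\in C_v}\gamma\omega_b=0.
\end{equation}

Choose the vectors $e_\tau$ on each $\sigma_v$ equivariantly for $G_v$, and choose the same ones on $\sigma_b$ and $\sigma_{b'}$. Put $\ell_b=\infty$ if $b$ is not over a node. By (T3) the path
\[p_b(t)=\iota_bh_v+tu_b,\qquad0\leq t\leq\ell_b,\]
lies in $\sigma_b$. We prove by descending induction on $k=\dim\tau$ that all slopes of all the functions $c_\tau\circ p_b$ are $O(1)$. This suffices: if $s(b,\tau)$ denotes the initial slope, then the lattice vector $u_b$ equals $\sum_\tau s(b,\tau)e_\tau$.

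\smallskip
\textbf{Step 1: Along a path.}
By Lemma \ref{lem:cone}(2) and induction, $c_\tau\circ p_b$ is a concave function plus a function with slopes $O(1)$. So a later slope exceeds an earlier one by at most $O(1)$. The final slope is nonnegative if $\ell_b=\infty$, because $c_\tau\geq0$. Otherwise it is $-s(b',\tau)$. It is therefore enough to bound all the $s(b,\tau)$ with $\dim\tau=k$ from above.

\smallskip
\textbf{Step 2: At a vertex.}
For small $t$ the point $h_v+t\omega_b$ lies in $\sigma_v$, and its image differs from $p_b(t)$ by $tu_b^0$. The $c_\tau$ are Lipschitz. So Lemma \ref{lem:cone}(1) gives, for faces of any dimension,
\begin{equation}\label{eq:compare}
s(b,\tau)=O(1)\ \text{ if }\tau\not\subset\iota_b\sigma_v,\qquad
s(b,\iota_b\rho)=\mu_{b,\rho}\,\partial c_\rho(\omega_b)+O(1).
\end{equation}
Here $\partial$ is the one-sided directional derivative at $h_v$, and the constant $\mu_{b,\rho}>0$ is defined by $\iota_be_\rho=\mu_{b,\rho}e_{\iota_b\rho}$. In particular $\partial c_\rho(\omega_b)=O(1)$ when $\dim\rho>k$.

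A \emph{flag} is a pair $\theta=(b,\rho)$, with $b\in C_v$ and $\rho\subset\sigma_v$ indecomposable of dimension $k$. Write $s_\theta=s(b,\iota_b\rho)$ and $\mu_\theta=\mu_{b,\rho}$. Let $o(\theta)$ be the pair formed by $v$ and the $G_v$-orbit of $\rho$. The function $\partial\Phi_\rho$ is superadditive, so (\ref{eq:bal}) gives $\sum_{\gamma,b}\partial\Phi_\rho(\gamma\omega_b)\leq0$. Since $h_v$ is invariant, $\partial c_\rho(\gamma\omega)=\partial c_{\gamma^{-1}\rho}(\omega)$. Therefore, for each orbit $o$,
\begin{equation}\label{eq:super}
\sum_{o(\theta)=o}s_\theta/\mu_\theta\leq O(1).
\end{equation}
It remains to bound each $s_\theta$ from below, for then (\ref{eq:super}) bounds it from above.

\smallskip
\textbf{Step 3: Around cycles.}
Call $\theta=(b,\rho)$ \emph{matched} if $b$ lies over a node and there is a flag $\theta'=(b',\rho')$ with $\iota_{b'}\rho'=\iota_b\rho$. If $\theta$ is not matched, then $s_\theta\geq-O(1)$ by Step 1 and the first part of (\ref{eq:compare}).

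Put $y_o=c_\rho(h_v)\geq0$ for $\rho$ in the orbit $o$. For matched $\theta$, the average slope along $p_b$ is
\[a_\theta=\big(\mu_{\theta'}y_{o(\theta')}-\mu_\theta y_{o(\theta)}\big)/\ell_b=-a_{\theta'}.\]
Step 1 gives $s_\theta\geq a_\theta-O(1)$. So it suffices to bound the vector $a=(a_\theta)$. Moreover (\ref{eq:super}) gives $\sum_{o(\theta)=o}a_\theta/\mu_\theta\leq O(1)$, where sums now run over matched flags.

Suppose that $|a|\to\infty$ along a sequence of solutions. We may assume that the sign of each $a_\theta$ is constant, and that $a/|a|$ tends to some $\bar a\neq0$. Then for every $o$,
\begin{equation}\label{eq:limit}
\sum_{o(\theta)=o}\bar a_\theta/\mu_\theta\leq0 .
\end{equation}
Take the numbers $y_o$ from any one member of the sequence. If $y_o=0$, all terms of (\ref{eq:limit}) are nonnegative, hence zero. Divide the other inequalities (\ref{eq:limit}) by $y_o$ and add them. We get
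\[\sum_{\bar a_\theta>0}\bar a_\theta\left(\frac1{\mu_\theta y_{o(\theta)}}-\frac1{\mu_{\theta'}y_{o(\theta')}}\right)\leq0.\]
But this sum is nonempty, and each term is positive because $\bar a_\theta>0$ forces $a_\theta>0$. This contradiction completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bound}}
By noetherian induction we may assume that $S$ is integral, and replace it by any integral $S$-scheme of finite type which dominates it. So we may spread out over $S$ any finite collection of finitely presented objects on the geometric generic fiber, together with their constructible properties.

\smallskip
\textbf{Step 1: Bounding the types.}
Spread out the following: the curves $C_v$; the points $b$, as disjoint sections along which $\CharM$ is constant; the connected $G_v$-covers which trivialize $\CharM$ off these sections; lifts of generators of $P_b$ to $\sM$ near $b$, with the identities describing $\chi_b$; and generators of $\Gamma(C_v,\CharM^{gp})$. After shrinking $S$, the data $P_v,G_v,P_b,\chi_b$ and the right sides of (T1) and (T2) are the same on all geometric fibers. By Proposition \ref{prop:types}, only finitely many types occur on all fibers together. Fix one that occurs.

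\smallskip
\textbf{Step 2: Bounding the log curves.}
Choose a presentation of $\sM$ as in Appendix \ref{app:constr}, with generators $m_j\in\sM(W_j)$ and relations over schemes $V_k$. Spread out the components, nodes and markings of $W_j$ and $V_k$. Spread out also a smooth compactification $\overline W$ of each component $W$ of the normalization of $W_j$, with its map to $C$ and its boundary points.

On a geometric fiber, $\sR$ is generated by the nodes of $C$ and one element $[m_j]_W$ for each $W$. Its relations are indexed by the components of the $V_k$. The group $\sI$ is generated by one element for each node of each $W_j$, and this element is determined by the type. So all minimal enhancements of our type have the same monoid $Q$, with the same elements $\bar\delta$ and $[m_j]_W$.

Give $S$ the log structure $Q\oplus\sO_S^*$ in which nonzero elements of $Q$ map to $0$. After shrinking, $\sM_S^{C/S}$ has the same form, with monoid $\N^e$. The lifts of $\N^e\to Q$ to these log structures form a torus $S_1$ over $S$. Over $S_1$ we get a log curve whose fibers include the source of each minimal enhancement of our type. The type determines sections $\bar\varphi(m_j)$ of its characteristic over $W_j\times_SS_1$. Let $L_j$ be the $\G_m$-torsor of their lifts.

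\smallskip
\textbf{Step 3: Bounding the maps.}
On a geometric fiber, an enhancement is determined by the sections $\varphi(m_j)$ of $L_j$. Using the chart $Q$, write $\varphi(m_j)=[m_j]_W\cdot r_W$ on $W$, with $r_W$ a rational function. We claim that the type determines the divisor of $r_W$ on $\overline W$.

At points of $W$ the order of $r_W$ is a slope, or zero. Let $y$ be a boundary point, lying over $b\in C_v$ with ramification index $e_y$. Put $u_b=0$ if $b$ is not one of the chosen points. By $\Q$-coherence there are an integer $N>0$ and a germ $m'$ of $\sM^{gp}$ at $b$ such that $m_j^N=m'r'$ on a punctured neighborhood of $y$, for some unit $r'$ there. These data do not involve the enhancement, and we spread them out too. Then
\[N\ord_yr_W=e_y\,u_b(m')+\ord_yr',\]
which proves the claim.

So $r_W$ is a trivialization of a fixed line bundle on a fiber of the smooth proper curve $\overline W$. Collections of such trivializations are parametrized by a scheme $S_2$ of finite type over $S_1$. Over $S_2$ we have universal sections $t_j$ of $L_j$ on the normalization of $W_j$. Pass to the closed subscheme where they agree on the two branches of each node, so that they descend to $W_j$.

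The $t_j$ define a morphism from $\sM$ exactly when $\alpha(t_j)=\alpha(m_j)$ and the relations over the $V_k$ hold. The relations already hold modulo units, since the type occurs. So each condition is the vanishing of a function on a flat family of finite type with geometrically reduced fibers. Flat families are open, so the conditions hold fiberwise over a closed set. Over the corresponding reduced subscheme the total spaces are reduced, and the conditions hold identically. We obtain a family of enhancements containing every minimal one of our type. Take its minimal model, and then the disjoint union over all types of finite affine covers. \qed

\subsection{Proof of Theorem \ref{thm:C}}
Apply Theorem \ref{thm:bound} to a smooth affine cover of $\sK$. By Theorem \ref{thm:B} the resulting family comes from some $\sK_\lambda$. This $\sK_\lambda$ then has the same geometric points as $\sK(X^{log})$, and every transition map $\sK_\lambda\to\sK_{\lambda'}$ is a finite universal homeomorphism. A universal homeomorphism onto an absolutely weakly normal scheme $T$ has a unique section \cite[Tag 0EUK]{Stacks}. Hence $\sK_\lambda(T)=\sK_{\lambda'}(T)$. This gives the first assertion for affine $T$, and so for all $T$.

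Suppose that $\sK(X^{log})$ is algebraic. It is quasi-compact, since $\sK_\lambda$ surjects onto it. It is also quasi-separated: in the situation of Lemma \ref{lem:closed}, the normalization of $Z$ surjects onto the equalizer of $\xi$ and $\xi'$ by Theorem \ref{thm:A}(2). So the identity of $\sK(X^{log})$ factors through some $\sK_{\lambda'}$. Thus $\sK(X^{log})$ is the fixed locus of an idempotent $\sK$-endomorphism of $\sK_{\lambda'}$. It is therefore closed in $\sK_{\lambda'}$, and finite over $\sK$. \qed

\section{Two counterexamples}\label{sec:ex}
We work over $\C$ and prove Theorem \ref{thm:D}.

\subsection{A toric degeneration with unbounded moduli}
Let $X\subset\PP^3\times\PP^1$ be the pencil of quadrics $x_0x_1=t\,x_2x_3$, with the divisorial log structure of the fiber $t=0$. Let $C$ be the unmarked line $\{t=x_0=x_1=0\}$, and $f$ its inclusion. In the coordinates $(x,y,s)=(x_0,x_1,x_2)/x_3$ the equation reads $xy=ts$.

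At $s=0$ and $s=\infty$ the threefold has ordinary double points, where neither plane of the fiber is $\Q$-Cartier. So $\CharM_X$ is generated there by $t$ alone. Elsewhere the fiber is a normal crossings divisor in a smooth variety. Thus $\sM=f^*\sM_X$ is generated by the global section $t$ and the sections $x,y$ over $\G_m\subset C$. The only relation is $xy=ts$, and $\alpha$ kills all three generators.

Consider a minimal enhancement over $\Spec A$. Its monoid $\sQ$ is freely generated by $[x]$ and $[y]$. The restrictions $a_1,a_2$ of $\varphi(x),\varphi(y)$ to $s=1$ form a chart of the base, with $\alpha(a_i)=0$. Units on $\PP^1_A$ are constant, so
\[\varphi(t)=a_1a_2,\qquad\varphi(x)=a_1u,\qquad\varphi(y)=a_2\,s\,u^{-1}\]
for a unique unit $u$ with $u(1)=1$. Conversely, every such $u$ defines a minimal enhancement. Hence the fiber of $\sK(X^{log})\to\sK$ over $f$ is
\[F(\Spec A)=\{u\in A[s,s^{-1}]^*\ :\ u(1)=1\}.\]
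Its complex points are the $s^d$ for $d\in\Z$, so no single $\sK_\lambda$ contains them all. Its tangent spaces are infinite dimensional, and it is limit preserving. So it is not an algebraic space. This proves (1).

\subsection{A $\Q$-coherent target with formal moduli}
Let $E$ be an elliptic curve, $L$ a line bundle of order two on $E$, and $X=E\times\PP^1$. Let $\sN$ be the rank one Deligne--Faltings log structure on $X$ given by $L$ and the zero map. Its characteristic is the constant sheaf $\N$. Let $\sM_X\subset\sN$ consist of the sections whose characteristic is even along $E\times\{0\}$. This log structure is $\Q$-coherent.

Consider the family of stable maps $E\to E\times\{p\}$, over $S=\PP^1$. An enhancement at a geometric point $p\neq0$ would trivialize $L$, so there is none. If $T\to\PP^1$ has set-theoretic image $\{0\}$, then $\sM_X$ pulls back to the Deligne--Faltings structure of $L^2\cong\sO$ and the zero map. There is then exactly one minimal enhancement over $T$. So $F$ is the formal completion of $\PP^1$ at $0$, which is not an algebraic space. This proves (2). \qed

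\appendix

\section{Prerequisites on constructible log structures}\label{app:constr}

\subsection{Presentations and limits}
An integral log structure is an $\sO^*$-torsor over its characteristic \cite{Ogus}. So any morphism $\sN\to\sM$ of integral log structures gives
\begin{equation}\label{eq:cart}
\sN=\overline{\sN}\times_{\CharM}\sM.
\end{equation}

Let $Y$ be a quasi-compact and quasi-separated scheme. A sheaf of monoids on $Y$ is \emph{finitely presented} if it is generated by finitely many sections over affine \'etale $W_j\to Y$, subject to finitely many relations over affine \'etale $V_k\to Y$. For noetherian $Y$, this holds if and only if the sheaf is locally constant along a finite stratification with finitely generated stalks. This follows by noetherian induction, since finitely generated commutative monoids are finitely presented. For general $Y$ we call an integral log structure \emph{constructible} if its characteristic is finitely presented.

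For such an $\sM$ we may choose the generators to be sections $m_j\in\sM(W_j)$. Each relation then says that one monomial in their pull-backs is a unit times another. After any base change, a morphism from $\sM$ to a log structure $\sN$ is the same as a collection of sections $t_j\in\sN(W_j)$ with $\alpha(t_j)=\alpha(m_j)$ which satisfy these relations.

\begin{lem}\label{lem:limit}
Let $Y=\varprojlim Y_i$ be a cofiltered limit of quasi-compact and quasi-separated schemes with affine transition maps. The category of constructible log structures on $Y$ is the colimit of the corresponding categories for the $Y_i$. The same holds for saturated constructible log structures.
\end{lem}
\begin{proof}
Sections and cohomology of \'etale sheaves commute with such limits \cite[VII.5]{SGA4}. With the description above, this settles morphisms.

An object consists of a sheaf $\CharM$, an extension $\sM^{gp}$ of $\CharM^{gp}$ by $\G_m$, and a map $\alpha$ on the preimage of $\CharM$. A presentation of $\CharM$ descends to some $Y_i$. Integrality and saturatedness of stalks are constructible conditions, so they hold for large $i$. The constructible sheaf $\CharM^{gp}$ has a resolution by free abelian sheaves on affine \'etale schemes \cite[IX.2]{SGA4}. Hence $\operatorname{Ext}^1(\CharM^{gp},\G_m)$ commutes with the limit, and the extension descends. The map $\alpha$ descends because it is given on generators subject to finitely many relations. Finally, for each $j$ the quasi-compact open sets $\{\bar m_j=0\}$ and $\{\alpha(m_j)\in\sO^*\}$ agree in the limit, hence for large $i$. This makes the descended object a log structure.
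\end{proof}

\subsection{Divisorial log structures}

\begin{eg}\label{eg:pairs}
Let $D$ be a reduced divisor on a normal variety $X$, and let $\nu:D^\nu\to X$ be its normalization. The sheaf $\nu_*\Z$ of Weil divisors supported on $D$ is constructible. So is its subsheaf of Cartier divisors, since constructible abelian sheaves on a noetherian scheme are noetherian objects \cite[IX.2]{SGA4}. The divisorial $\CharM_X$ is the intersection of this subsheaf with $\nu_*\N$. By Gordan's lemma, $\sM_X$ is constructible and saturated.

If the components of $D$ are normal and $\Q$-Cartier, then $\sigma_x$ is the orthant with one ray for each component through $x$. Generization gives inclusions of coordinate faces, so $\sM_X$ is $\Q$-coherent. Both properties are preserved by pull-back, for instance by restriction to $D$.
\end{eg}

\section{Logarithmic curves over a saturated base}\label{app:curves}

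\subsection{Log curves}
A marked prestable curve $\pi:C\to S$ carries canonical log structures $\sM_S^{C/S}$ and $\sM_C^{C/S}$; see \cite{FKato} and \cite[Appendix B]{Chen}. A \emph{log curve} over a saturated log scheme $(S,\sM_S)$ is such a curve with a morphism $\sM_S^{C/S}\to\sM_S$. Its log structure is the push-out
\[\sM_C=\pi^*\sM_S\oplus_{\pi^*\sM_S^{C/S}}\sM_C^{C/S}.\]
It is integral, because the canonical morphism is integral.

Put $Q=\CharM_{S,s}$. The stalk of $\CharM_C$ is $Q$ at a smooth unmarked point over $s$, and $Q\oplus\N\bar z$ at a marking $z=0$. At a node $zw=\delta$ it is generated over $Q$ by $\bar z,\bar w$, with $\bar z+\bar w=\bar\delta$. An element of its group is uniquely of the form $a+d\bar z$. It lies in the monoid exactly when its two generizations $a$ and $a+d\bar\delta$ lie in $Q$.

\subsection{Standard neighborhoods}

\begin{defn}
Let $S$ be affine. A quasi-affine \'etale $U\to C$ is \emph{standard} if its geometric fibers over $S$ are connected, and it is of one of the following kinds.
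\begin{enumerate}
\item \emph{Ordinary}: $U$ is smooth and meets no marking. We put $z=1$.
\item \emph{Marked}: $U$ is smooth, and the preimage of the markings is a single section, cut out by a function $z$.
\item \emph{Nodal}: $U$ meets no marking and is \'etale over the curve $zw=\delta$, where $z,w,\delta$ are lifted to the canonical log structures. The locus $\{z=w=0\}$ maps isomorphically to $\{\delta=0\}\subset S$. Over $\{\delta=0\}$, the smooth curves $\{w=0\}$ and $\{z=0\}$ have connected geometric fibers.
\end{enumerate}
We also require a section $\epsilon_1$ of $U_1=U[1/z]$ over $S$, and in the nodal case a section $\epsilon_2$ of $U_2=U[1/w]$. A standard neighborhood of a point is understood to be of the same kind as the point.
\end{defn}

\begin{lem}
Locally on $S$, every geometric point of $C$ has arbitrarily small standard neighborhoods.
\end{lem}
\begin{proof}
The conditions spread out, so we may assume that $S$ is strictly henselian. We use the following fact \cite[Proposition 2.2.1]{Rom}. In a flat, finitely presented family with geometrically reduced fibers and a section, the connected components of the fibers which meet the section form a finitely presented open subscheme.

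Start with a small affine neighborhood carrying the required functions. By Hensel's lemma we may assume that its marked or nodal locus maps isomorphically to $S$ or to $\{\delta=0\}$. In the nodal case, apply the fact to $\{w=0\}$ and $\{z=0\}$ with the nodal section, and delete the two closed complements. In all cases, choose $\epsilon_1$ through the component of the closed fiber which contains the given point and meets $U_1$. Apply the fact once more to $\epsilon_1$. Finally choose $\epsilon_2$ by Hensel's lemma.
\end{proof}

\end{document}
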